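\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\comp}{{\mathsf c}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{One path for both distances in ellipses percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Hil\'ario and
Ungaretti on distances in the ellipses model with tail exponent
$\alpha\in(1,2)$. A single explicit path yields the upper bounds for both the
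internal Euclidean distance and the chemical distance. The argument rests on
two elementary estimates for the Poisson process and on union bounds. It also
sharpens both theorems. For connected points at distance $N$, the internal
distance is $N+O(N^{\alpha/2})$ and the chemical distance is
$2\log\log N/|\log(\alpha-1)|+O(1)$, with errors understood in probability.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The \textit{ellipses model} of Teixeira and Ungaretti~\cite{TU} is built from a
Poisson point process on $\RR^2\times[1,\infty)\times(-\pi/2,\pi/2]$ with
intensity
\begin{equation}
\label{eq:intensity}
u\,\mathrm{d}z\otimes\alpha R^{-1-\alpha}\,\mathrm{d}R
\otimes\tfrac1\pi\,\mathrm{d}V .
\end{equation}
A point $(z,R,V)$ represents the closed, filled ellipse with center $z$ and
semi-axes $R$ and $1$, whose major axis makes an angle $V$ with the horizontal.
(Reading $R$ and $1$ as full axes only rescales the plane and changes $u$.)
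Throughout, $u>0$ and $\alpha\in(1,2)$ are fixed.

Let $\cE$ be the union of the ellipses, and write $x\leftrightarrow y$ if $x$
and $y$ lie in the same connected component of $\cE$. For such points, the
\emph{internal Euclidean distance} $\cD(x,y)$ is the infimum of the lengths of
polygonal paths from $x$ to $y$ in $\cE$. The \emph{chemical distance} $D(x,y)$
is the least number of ellipses needed to cover a path from $x$ to $y$. Set
\[
\theta:=\frac1{\alpha-1}>1 .
\]
We prove the following two results.

\begin{teo}[Euclidean distance]
\label{teo:euclidean}
For all $u>0$ and $\alpha\in(1,2)$,
\[
\lim_{M\to\infty}\ \liminf_{|x-y|\to\infty}
\PP\Bigl(0\le \cD(x,y)-|x-y|\le M|x-y|^{\alpha/2}
\Bigm| x\leftrightarrow y\Bigr)=1 .
\]
\end{teo}

\begin{teo}[Chemical distance]
\label{teo:chemical}
For all $u>0$ and $\alpha\in(1,2)$,
\[
\lim_{M\to\infty}\ \liminf_{|x-y|\to\infty}
\PP\Bigl(\Bigl|D(x,y)-\frac{2\log\log|x-y|}{\log\theta}\Bigr|\le M
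\Bigm| x\leftrightarrow y\Bigr)=1 .
\]
\end{teo}

These contain the two main theorems of Hil\'ario and Ungaretti~\cite{HU}, which
state that for every $\delta>0$ the bounds
\begin{gather}
\label{eq:HU_euclidean}
1\le\frac{\cD(x,y)}{|x-y|}\le 1+|x-y|^{\frac{\alpha-2}{4}+\delta},\\
\label{eq:HU_chemical}
\frac{1-\delta}{\log(\frac2{\alpha-1})}\le\frac{D(x,y)}{\log\log|x-y|}
\le\frac{2+\delta}{\log(\frac2\alpha)}
\end{gather}
hold with probability tending to one as $|x-y|\to\infty$, given
$x\leftrightarrow y$. Indeed, Theorem~\ref{teo:euclidean}
gives~\eqref{eq:HU_euclidean} because $\frac\alpha2-1<\frac{\alpha-2}4$, and
Theorem~\ref{teo:chemical} gives~\eqref{eq:HU_chemical} because
$\frac2\alpha<\theta<\frac2{\alpha-1}$.

\subsection{Comparing with earlier proofs}
\label{sub:comparing}

\noindent\textbf{Euclidean distance.}
The only earlier proof of~\eqref{eq:HU_euclidean} that we know is the one
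in~\cite{HU}. It couples the ellipses with long-range percolation and uses
Biskup's hierarchy of long edges~\cite{Biskup}. The gaps in the hierarchy are
then closed by a renormalization in the style of Antal and Pisztora~\cite{AP},
with large deviation bounds for clusters of bad boxes. None of these steps is
needed here.

\medskip
\noindent\textbf{Chemical distance.}
The upper bound in~\eqref{eq:HU_chemical} is proved in~\cite{HU} by a second
construction, made of nested rectangles crossed by single ellipses and of
circuits of four ellipses. Nested rectangles and circuits already appear
in~\cite{TU}. That construction is the closest ancestor of ours, and we take
from it the idea of alternating horizontal and vertical ellipses of rapidly
growing length. The shortcut by convexity in Step~1 of
Lemma~\ref{lema:reach} is also used in~\cite{HU}.

The constant $2/\log\theta$ is due to Gracar and Korfhage~\cite{GK}. They
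determine the leading order of the graph distance between two grains for
general convex grains in every dimension $d\ge2$, building on the paths
constructed by Gracar, Korfhage and M\"orters~\cite{GKM}. Their proof uses a
truncated first moment method, sprinkling, and continuity of the percolation
probability. Our argument needs none of this machinery, but its upper bound is
specific to the plane. Doubly exponential scales are a standard tool for random
graphs with infinite-variance degrees, and the analogue of
Theorem~\ref{teo:chemical} for the configuration model was proved by van der
Hofstad, Hooghiemstra and Znamenski~\cite{HHZ}. For the ellipses model, we are
not aware of an earlier proof of the bounded error in
Theorem~\ref{teo:chemical}, or of the exponent $\alpha/2$ in
Theorem~\ref{teo:euclidean}. We do not claim that this exponent is optimal.

\subsection{Idea of proofs}
\label{sub:idea}

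Let $N=|x-y|$. One ellipse, the \emph{highway}, passes within distance of order
$N^{\alpha/2}$ of both $x$ and $y$. It therefore suffices to reach it from each
endpoint without leaving a square of that size. No efficiency is required
there: a detour comparable to the whole square is only an error term. This
observation is what makes the hierarchy unnecessary.

To reach the highway, we note that about $rL^{1-\alpha}$ ellipses of length at
least $L$ pass within distance $r$ of a given point. So we can surround $x$ at
distance $r$ by four ellipses of length almost $r^\theta$, which we call a
\emph{frame}. These are long enough to cross the next frame, at distance almost
$r^\theta$, and so on. A path from $x$ to $y$ has to hit the innermost frame.
From there we advance one frame per ellipse until we meet the highway; see
Figure~\ref{fig:route}.

The same count shows that no ellipse near $x$ takes us from distance $r$ to a
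distance much larger than $r^\theta$. This is the lower bound on $D(x,y)$.

\medskip
\noindent\textbf{Remarks on the notation.}
The letters $c,C$ stand for positive constants that depend only on $u$ and
$\alpha$ and may differ between occurrences. We write $B_x(r)$ for the closed
disc of radius $r$ about $x$. We also set $Q_x(r):=x+[-3r,3r]^2$, a square of
diameter less than $9r$. The model is invariant under translations and
rotations, so we always take $x=(0,0)$ and $y=(N,0)$.

\section{Routes, roads and scales}
\label{sec:preliminaries}

The two lemmas of this section are variants of estimates
in~\cite[Sections~5 and~6]{TU}. We prove both directly
from~\eqref{eq:intensity}.

\begin{lema}[Long ellipses are rare]
\label{lema:rare}
Let $r\ge1$. The number of ellipses meeting $B_x(r)$ has finite mean. For
$s\ge2r$, the probability that some ellipse meets $B_x(r)$ without being
contained in $B_x(s)$ is at most $Crs^{1-\alpha}$.
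\end{lema}

\begin{proof}
Given $R$ and $V$, an ellipse can meet $B_x(r)$ only if its center lies in a
rectangle of area $4(R+r)(1+r)$. This is integrable against
$\alpha R^{-1-\alpha}\,\mathrm{d}R$, which proves the first claim. If the
ellipse also leaves $B_x(s)$, then $2R\ge s-r$. Hence $R\ge s/4\ge r/2$, and
the area is at most $24Rr$. The mean number of such ellipses is thus at most
$24ur\int_{s/4}^\infty\alpha R^{-\alpha}\,\mathrm{d}R=Crs^{1-\alpha}$.
\end{proof}

A \emph{route} is a polygonal path each of whose segments is contained in a
single ellipse. The ellipses are closed and convex, and by
Lemma~\ref{lema:rare} they almost surely form a locally finite family.
Consequently, two distinct points are connected in $\cE$ if and only if a route
joins them, and their chemical distance is the least number of segments in such
a route.

\begin{defi}[Road]
An \emph{$(r,m,L)$-road} is a segment that is contained in a single ellipse and
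has the form
\[
\{(t,\,b+at):|t|\le L\},\qquad\text{with } b\in[r,2r]\text{ and }|a|\le m .
\]
\end{defi}

\begin{lema}[Roads exist]
\label{lema:road}
For $r>0$, $m\in(0,1]$ and $L\ge1$, the probability that there is no
$(r,m,L)$-road is at most $\exp(-c\,rmL^{1-\alpha})$.
\end{lema}

\begin{proof}
Consider the triples $(z,R,V)$ with $R\ge3L$, $|\tan V|\le m$, and
$z=(t,b+t\tan V)$ for some $|t|\le L$ and $b\in[r,2r]$. Since
$R\cos V\ge3L/\sqrt2>2L$, the major axis extends horizontally more than $2L$ to
each side of $z$, so it contains a road. For each $V$, the admissible centers
fill a parallelogram of area $2Lr$. The number of such triples in the process
is therefore Poisson with mean
\[
u\cdot2Lr\cdot(3L)^{-\alpha}\cdot\tfrac2\pi\arctan m\ \ge\ c\,rmL^{1-\alpha}.
\qedhere
\]
\end{proof}

\noindent\textbf{Scales.}
We use $r_k:=\exp(\theta^k+k)$ for the upper bounds and
$s_k:=\exp(\theta^k-k)$ for the lower bound. Since
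$(\alpha-1)\theta^{k+1}=\theta^k$, we have
\begin{equation}
\label{eq:scales}
r_k\,r_{k+1}^{1-\alpha}=e^{1-\alpha}\,e^{(2-\alpha)k}
\qquad\text{and}\qquad
s_k\,s_{k+1}^{1-\alpha}=e^{\alpha-1}\,e^{-(2-\alpha)k}.
\end{equation}

\section{Bounding the Euclidean distance}
\label{sec:euclidean}

\subsection{Frames and the highway}
\label{sub:frames}

Fix an integer $K\ge2$ and put $w:=KN^{\alpha/2}$. Take $N$ large enough that
$r_K\le w\le N/6$, and define $n\ge K$ by $r_n\le w<r_{n+1}$.

\begin{defi}[Frame and highway]
A \emph{$k$-frame} around $x$ consists of four segments, called its
\emph{sides}. For $j=0,1,2,3$, side $j$ is an
$(r_k,\frac14,3r_{k+1})$-road in the coordinate system rotated by $j\pi/2$
about $x$. We call sides $0,2$ \emph{horizontal} and sides $1,3$
\emph{vertical}. Frames around $y$ are defined by translation. A
\emph{highway} is a $(w,\frac{w}{2N},2N)$-road.
\end{defi}

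Let $G$ be the event that there is a highway and that, for every $k\ge K$,
there are $k$-frames around both $x$ and $y$. By Lemma~\ref{lema:road},
\eqref{eq:scales} and a union bound,
\begin{equation}
\label{eq:G}
\PP(G^{\comp})\le\varepsilon_K
:=e^{-cK^2}+8\sum_{k\ge K}\exp\bigl(-c\,e^{(2-\alpha)k}\bigr).
\end{equation}
Note that $\varepsilon_K$ does not depend on $N$ and tends to $0$ as
$K\to\infty$.

On $G$, fix a choice of the highway and of all the frames. For $v\in\{x,y\}$
they have the following properties.
\begin{itemize}
\item[\textbf{P1}.] \emph{If $r_k\le s\le r_{k+1}$, the horizontal sides of the
$k$-frame around $v$ cross $Q_v(s)$ from left to right, and its vertical sides
cross $Q_v(s)$ from bottom to top.} Indeed, for $|t|\le3s$ we have
$|b+at|\le2r_k+\frac34s<3s$.

\item[\textbf{P2}.] \emph{A path in $Q_v(r_k)$ from $v$ to $\partial Q_v(r_k)$
meets the $k$-frame around $v$.} Indeed, by \textbf{P1} and since $b>0$, each
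edge of this square is separated from $v$, within the square, by one of the
four sides.

\item[\textbf{P3}.] \emph{The highway crosses $Q_v(w)$ from left to right.}
Indeed, its height stays in $[0,3w]$ for $|t|\le2N$, and $N+3w\le2N$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \p in {0,8}{
  \begin{scope}[shift={(\p,0)}]
  \draw[gray] (-1.3,0.25)--(1.3,0.45) (-1.3,-0.25)--(1.3,-0.4)
              (0.25,-1.3)--(0.4,1.3) (-0.4,-1.3)--(-0.25,1.3);
  \draw[gray] (-2.4,0.8)--(2.4,1.1) (-2.4,-1.1)--(2.4,-0.8)
              (0.8,-2.4)--(1.1,2.4) (-0.8,-2.4)--(-1.1,2.4);
  \fill (0,0) circle (1.5pt);
  \end{scope}}
\draw[gray] (-2.8,1.7)--(10.8,2.0);
\draw[very thick,blue] (0,0)--(0.1,0.15)--(0.05,0.354)--(0.977,0.425)
  --(1.062,1.785)--(6.93,1.915)--(7.033,0.276)--(7.95,0.346)
  --(7.9,0.15)--(8,0);
\node at (-0.16,-0.13) {\scriptsize $x$};
\node at (8.16,-0.14) {\scriptsize $y$};
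\node at (4,2.2) {\small highway};
\end{tikzpicture}
\caption{Two frames around each endpoint, the highway, and the resulting route
(not to scale).}
\label{fig:route}
\end{figure}

\subsection{Gluing roads}
\label{sub:gluing}

Let $Z_v$ be the number of ellipses that meet $Q_v(r_K)$. By
Lemma~\ref{lema:rare}, $Z:=Z_x+Z_y$ has a finite mean, which depends on $K$ but
not on $N$.

\begin{lema}[Reaching the highway]
\label{lema:reach}
Let $v\in\{x,y\}$. Suppose that $G$ occurs and that some route joins $v$ to
$\partial Q_v(r_K)$. Then $v$ is joined to a point of the highway in $Q_v(w)$
by a route with at most $Z_v+n$ segments and length at most $9r_KZ_v+36w$.
\end{lema}

\begin{proof}
All frames in this proof are around $v$. We use repeatedly that a left--right
crossing and a bottom--top crossing of a square meet inside that square.

\emph{Step 1: to the first frame.} Stop the given route when it first reaches
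$\partial Q_v(r_K)$. By \textbf{P2} it has met the $K$-frame. Among the routes
in $Q_v(r_K)$ from $v$ to this frame, take one with the fewest segments. No two
of its segments lie in the same ellipse, since otherwise convexity would let us
replace them, and everything between them, by one segment. So it has at most
$Z_v$ segments and length at most $9r_KZ_v$. Let $S_K$ be a side on which it
ends.

\emph{Step 2: from frame to frame.} For $k=K+1,\dots,n$, choose a side $S_k$ of
the $k$-frame, vertical if $S_{k-1}$ is horizontal and horizontal otherwise. By
\textbf{P1} with $s=r_k$, the sides $S_{k-1}$ and $S_k$ meet in $Q_v(r_k)$.
Extend the route along $S_{k-1}$ to the meeting point; the new segment lies in
$Q_v(r_k)$. As $r_{k+1}\ge2r_k$, these $n-K$ segments have total length at most
$9\sum_{k\le n}r_k\le18w$.

\emph{Step 3: onto the highway.} We are now on $S_n$, inside $Q_v(w)$. By
\textbf{P1} with $s=w$ and \textbf{P3}, each vertical side of the $n$-frame
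meets both horizontal sides and the highway inside $Q_v(w)$. Hence at most two
more segments, of total length at most $18w$, bring us to the highway.

Altogether we used at most $Z_v+(n-K)+2\le Z_v+n$ segments.
\end{proof}

If $x\leftrightarrow y$, then routes join $x$ to $\partial Q_x(r_K)$ and $y$ to
$\partial Q_y(r_K)$. On $G$, apply Lemma~\ref{lema:reach} at both points and
link the two resulting routes by one segment of the highway, of length at most
$N+9w$. Thus, on $G\cap\{x\leftrightarrow y\}$,
\begin{equation}
\label{eq:main}
\cD(x,y)\le N+81w+9r_KZ
\qquad\text{and}\qquad
D(x,y)\le2n+1+Z .
\end{equation}

The same routes show that the conditioning in the theorems is harmless.

\begin{lema}
\label{lema:positive}
We have $\liminf_{N\to\infty}\PP(x\leftrightarrow y)>0$.
\end{lema}

\begin{proof}
Fix $K$ with $\varepsilon_K\le\frac12$. Let $A_v$ be the event that $Q_v(r_K)$
is covered by ellipses with $R\le2$. Every ellipse contains the unit disc about
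its center, so $A_v$ occurs if each cell of a sufficiently fine finite grid in
the square contains the center of such an ellipse. Hence $p:=\PP(A_v)$ is
positive, and it does not depend on $N$.

Ellipses with $R\le2$ are too short to contain a side of a frame or a highway,
and for large $N$ none of them meets both squares. So $A_x$, $A_y$ and $G$
depend on disjoint parts of the Poisson process and are independent. When all
three occur, Lemma~\ref{lema:reach} joins both $x$ and $y$ to the highway.
Therefore $\PP(x\leftrightarrow y)\ge p^2/2$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:euclidean}}
\label{sub:proof_euclidean}

\begin{proof}[Proof of Theorem~\ref{teo:euclidean}]
The bound $\cD(x,y)\ge N$ always holds. For fixed $K$, Markov's inequality
gives $\PP(9r_KZ>w)\to0$ as $N\to\infty$. So~\eqref{eq:G} and~\eqref{eq:main}
imply
\[
\limsup_{N\to\infty}
\PP\bigl(x\leftrightarrow y,\ \cD(x,y)>N+82KN^{\alpha/2}\bigr)
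\le\varepsilon_K .
\]
Divide by $\PP(x\leftrightarrow y)$, apply Lemma~\ref{lema:positive}, and let
$K\to\infty$.
\end{proof}

\section{Bounding chemical distance}
\label{sec:chemical}

Write $\ell:=\log\log N/\log\theta$, so that $\exp(\theta^\ell)=N$. The upper
bound needs no further construction. Since $\exp(\theta^n)\le r_n\le w\le N$,
we have $n\le\ell$. By~\eqref{eq:G}, \eqref{eq:main} and Markov's inequality,
for $M>1$,
\begin{equation}
\label{eq:upper}
\limsup_{N\to\infty}\PP\bigl(x\leftrightarrow y,\ D(x,y)>2\ell+M\bigr)
\le\varepsilon_K+\frac{\EE Z}{M-1}.
\end{equation}

\subsection{Lower bound for chemical distance}
\label{sub:lower}

\begin{lema}
\label{lema:lower}
For every sufficiently large integer $K$,
\[
\limsup_{N\to\infty}\PP\bigl(x\leftrightarrow y,\ D(x,y)<2\ell-2K-2\bigr)
\le Ce^{-(2-\alpha)K}.
\]
\end{lema}

\begin{proof}
Take $K$ so large that $s_{k+1}\ge2s_k\ge2$ for all $k\ge K$. For
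$v\in\{x,y\}$, let $F_v$ be the event that, for every $k\ge K$, each ellipse
meeting $B_v(s_k)$ is contained in $B_v(s_{k+1})$. By Lemma~\ref{lema:rare},
\eqref{eq:scales} and a union bound,
$\PP(F_v^{\comp})\le Ce^{-(2-\alpha)K}$. On $F_v$, induction on $j$ shows that
every route from $v$ with at most $j$ segments stays in $B_v(s_{K+j})$.

Let $h:=\lfloor\ell\rfloor$, with $N$ so large that $h>K$. Then
$s_h\le Ne^{-h}<N/2$, so $B_x(s_h)$ and $B_y(s_h)$ are disjoint. A route from
$x$ to $y$ with at most $2(h-K)$ segments has a vertex that is at most $h-K$
segments away from each end. On $F_x\cap F_y$ this vertex would lie in both
discs, which is impossible. Hence $D(x,y)>2(h-K)\ge2\ell-2K-2$ on
$F_x\cap F_y\cap\{x\leftrightarrow y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:chemical}]
By~\eqref{eq:upper} and Lemma~\ref{lema:lower}, for every large $K$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}
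\PP\bigl(x\leftrightarrow y,\ |D(x,y)-2\ell|>M\bigr)
\le\varepsilon_K+Ce^{-(2-\alpha)K}.
\]
Letting $K\to\infty$ shows that the left-hand side is zero, and
Lemma~\ref{lema:positive} turns this into the conditional statement.
\end{proof}

\end{document}
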